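\documentclass[reqno,centertags,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbK}{{\mathbb{K}}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\DeclareMathOperator{\sinc}{sinc}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The staircase limit for nonintersecting paths\\ without steepest descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ nonintersecting geometric walks with equally spaced starting
points. Breuer and Duits found the limit of the correlation kernel near the
starting line, as $N\to\infty$, by a steepest descent analysis of a double
contour integral. We give a short proof of their theorem in which no saddle
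point appears. The kernel is a finite sum of Lagrange interpolation polynomials,
and Euler's transformation of series turns this sum into one whose limit can be
taken term by term. The proof covers the whole range of parameters and also
gives a rate of convergence.
\end{abstract}

\section{Introduction}

Local limits of nonintersecting paths are usually found in two stages. The
correlation kernel is first written as a double contour integral, and the
contours are then moved through the saddle points of the integrand. The method
is flexible (see \cite{GP} for walks with very general initial data), but it
requires control of the contours both globally and near the points where they
cross.

Breuer and Duits \cite{BD} applied this method to $N$ geometric walks that start
a distance $k$ apart. Their main result, \cite[Theorem 2.7]{BD}, describes the
paths a fixed number of steps after the start, near height $\xi kN$ with
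$0<\xi<1$. The limit is a family of kernels that connects a single random walk
with the discrete sine process. Their proof begins with distinct weights for the
downward steps, biorthogonalizes by means of alternants, and lets the weights
merge. The resulting integral is split into $k$ double integrals, whose contours
are moved onto curves of steepest descent and ascent. The limit arises as a
residue, and what remains is estimated by a local Gaussian analysis, which is
outlined there. We know of no other proof in the literature.

In the present paper we replace this analysis by an estimate on one power
series. The kernel is a finite sum of Lagrange polynomials with equally spaced
nodes. Up to an explicit factor, this sum is the coefficient of $t^M$ in
$(1+t)^{N-1}f(t)$, where $M\approx\xi N$ and $f$ does not depend on $N$. We
expand $f$ in powers of $t/(1+t)$. After normalization, the $j$-th power
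contributes the probability of drawing $j$ red balls in a row from an urn in
which the proportion of red balls is about $\xi$. This probability tends to
$\xi^j$ and is geometrically small in $j$, and the theorem follows. Apart from
the Lindstr\"om--Gessel--Viennot and Eynard--Mehta theorems, which are also the
starting point of \cite{BD}, we use only standard properties of the gamma
function and of analytic functions. No result of \cite{BD} is assumed.

The use of Lagrange polynomials for a deterministic initial condition is not
new. For Brownian motions it goes back to Johansson \cite{J1} and to Katori and
Tanemura \cite{KT}. Katori \cite{Ka} and Esaki \cite{Es} obtained kernels of the
same shape as \eqref{eq:lagrange} below for simple random walks in discrete and
continuous time, and used them to study equidistant initial data. These two
papers, together with the Brownian analogue of the theorem in
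\cite[Theorem 2.4]{J2}, are the closest to our approach. In that line of work
one looks at the center of the configuration, where the Lagrange polynomials
tend to $\sin(\pi x)/(\pi x)$ and the resulting series converges. For geometric
jumps the corresponding series diverges when $\xi$ is close to $1$ (see Remark
\ref{rem:example}), so a further idea is needed.

The expansion in powers of $t/(1+t)$ supplies it. This is Euler's classical
transformation \cite[Chapter VIII]{Ha}. The limit that we deduce from it, Lemma
\ref{lem:euler}, is an instance of the asymptotics of large powers, commonly
treated by saddle points \cite[Section VIII.8]{FS}. Our contribution is the
observation that the whole staircase limit reduces to this elementary statement.

Section 2 contains the model and the statements, and Section 3 contains the
proofs. We treat the main theorem of \cite{BD} and the finite $N$ formula to
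which it refers. The other results of that paper are not revisited.

\section{Statement of the results}

\subsection{Nonintersecting paths}

Fix integers $k,N\geq1$ and write $n=N-1$. Let $\beta$ and
$\alpha_1,\alpha_2,\ldots$ be numbers in $(0,1)$, and let
$l_0<l_1<\cdots<l_n\leq n$ be integers. The basic example is $l_m=m$.

For $m=0,\ldots,n$, the $m$-th path starts at height $km$ at time $0$ and ends
at height $l_m$ at time $2N$. At step $r\leq N$ a path jumps up by some $d\geq0$,
with weight $\alpha_r^d$. At each of the last $N$ steps it jumps down by some
$d\geq0$, with weight $\beta^d$. The jump of step $r$ is drawn as a vertical
segment at time $r-\frac12$, and the path is horizontal elsewhere. A family of
$N$ disjoint paths is chosen with probability proportional to the product of
all its weights.

Such families exist: let the $m$-th path be horizontal except for a drop to
$l_m$ at step $N+m+1$. Their total weight is finite because $\alpha_r\beta<1$.
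We study the random set of points $(s,x)\in\bbZ^2$ with $0\leq s\leq N$ that lie
on one of the paths.

\subsection{The process for finite $N$}

We write $[z^d]F(z)$ for the $d$-th Taylor coefficient of $F$ at the origin,
which is zero for $d<0$. The shift operator is denoted by $E$, so that
$(Eg)(y)=g(y+1)$. Put
\begin{equation}\label{eq:defs}
A_s(z)=\prod_{r=1}^s(1-\alpha_rz),\qquad
\ell_m(y)=\beta^{y-km}\prod_{\substack{0\leq j\leq n\\ j\neq m}}
\frac{y-kj}{km-kj}.
\end{equation}

\begin{theorem}\label{th:finite}
The point process is determinantal. For $0\leq s_1,s_2\leq N$ and
$x_1,x_2\geq0$, a correlation kernel is given by
\begin{equation}\label{eq:lagrange}
\begin{split}
K(s_1,x_1;s_2,x_2)={}&-\mathbf 1_{s_1>s_2}\,[z^{x_1-x_2}]
\frac{A_{s_2}(z)}{A_{s_1}(z)}\\
&+\sum_{m=0}^n\Big([z^{x_1-km}]\frac1{A_{s_1}(z)}\Big)\,
\big(A_{s_2}(E)\ell_m\big)(x_2).
\end{split}
\end{equation}
The sum in \eqref{eq:lagrange} is equal to
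\begin{equation}\label{eq:double}
\frac{k}{(2\pi i)^2}\oint_{|z|=1}\oint
\frac{A_{s_2}(w)\,(z^k-\beta^k)^N}{A_{s_1}(z)\,(w^k-\beta^k)^N}\,
\frac{w^{x_2+k-1}\,dw\,dz}{z^{x_1+1}(z^k-w^k)},
\end{equation}
where $w$ runs over a small circle around $\beta$ and both circles are
positively oriented.
\end{theorem}

\begin{remark}
By \eqref{eq:double}, $K$ is exactly the kernel of \cite[Theorem 2.5]{BD} for
equal downward weights, and not merely a conjugate of it. This is the only
purpose for which we need the double integral.
\end{remark}

\subsection{The limiting process}

Let $\omega=e^{2\pi i/k}$. For $0<\varepsilon<1$, let $C_\varepsilon$ be the
path that goes radially from $e^{-\pi i/k}$ to $\varepsilon e^{-\pi i/k}$, then
counterclockwise along $|z|=\varepsilon$ through the point $\varepsilon$ to
$\varepsilon e^{\pi i/k}$, and then radially to $e^{\pi i/k}$.

\begin{definition}[Breuer and Duits]
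For a sequence $\gamma=(\gamma_1,\gamma_2,\ldots)$ of positive numbers, set
\begin{equation}\label{eq:limitkernel}
\begin{split}
\bbK_k^\gamma(s_1,x_1;s_2,x_2)={}&-\mathbf 1_{s_1>s_2}\,[z^{x_1-x_2}]
\prod_{r=s_2+1}^{s_1}\frac1{1-\gamma_rz}\\
&+\sum_{j=0}^{k-1}\frac{\omega^{-jx_1}}{2\pi i}\int_{C_\varepsilon}
\frac{\prod_{r=1}^{s_2}(1-\gamma_rz)}{\prod_{r=1}^{s_1}(1-\omega^j\gamma_rz)}\,
\frac{dz}{z^{x_1-x_2+1}},
\end{split}
\end{equation}
where $\varepsilon$ is so small that $\varepsilon\gamma_r<1$ for all $r\leq s_1$.
\end{definition}

In the sector $|\arg z|\leq\pi/k$, the only nonzero poles of the integrands are
the points $1/\gamma_r$ with $s_2<r\leq s_1$, for $j=0$. Hence $C_\varepsilon$
can be exchanged for any path in this sector that has the same endpoints, avoids
the origin, and crosses the positive axis once, to the left of these poles. This
is how the path is chosen in \cite{BD}.

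The following is \cite[Theorem 2.7]{BD}, with an error term added.

\begin{theorem}\label{th:limit}
Let $x(N)$ be multiples of $k$ such that $x(N)/(kN)\to\xi\in(0,1)$, and put
\[
\rho=\frac{\xi}{1-\xi},\qquad \lambda=\beta\rho^{1/k},\qquad
\gamma_r=\lambda\alpha_r,\qquad
\delta_N=\frac1N+\Big|\frac{x(N)}{kN}-\xi\Big|.
\]
Then, for all fixed integers $s_1,s_2\geq0$ and $x_1,x_2$,
\begin{equation}\label{eq:limit}
\lambda^{x_1-x_2}K(s_1,x(N)+x_1;s_2,x(N)+x_2)
=\bbK_k^\gamma(s_1,x_1;s_2,x_2)+O(\delta_N)
\end{equation}
as $N\to\infty$.
\end{theorem}

\begin{remark}
The factor $\lambda^{x_1-x_2}$ cancels in determinants, so all correlation
functions converge at the same rate. If $x(N)=\xi kN+O(1)$, the error is
$O(1/N)$. This rate is mentioned without proof in \cite[Section 3.3]{BD}.
\end{remark}

\begin{remark}\label{rem:example}
The simplest nontrivial case shows where the difficulty lies. For $k=2$,
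formula \eqref{eq:limitkernel} gives
$\bbK_2^\gamma(1,0;1,0)=1-\frac2\pi\arctan\gamma_1$. If we let $N\to\infty$ in
each term of \eqref{eq:lagrange}, with $m-x(N)/2$ fixed, we obtain instead
\[
1-\frac2\pi\sum_{p\geq0}\frac{(-1)^p\gamma_1^{2p+1}}{2p+1}.
\]
This series diverges for $\xi>1/(1+\alpha_1^2\beta^2)$. Lemma \ref{lem:euler}
below shows that the finite sums nevertheless converge to its analytic
continuation.
\end{remark}

\section{Proofs}

\subsection{Proof of Theorem \ref{th:finite}}

Let $P_{s,t}(x,y)$ be the total weight of the single paths from $(s,x)$ to
$(t,y)$, and let $G_{mj}=P_{0,2N}(km,l_j)$ for $0\leq m,j\leq n$. We use the
Lindstr\"om--Gessel--Viennot and Eynard--Mehta theorems in the following form
\cite[Theorems 4.2 and 4.3]{Bo}. The determinant of $G$ is the total weight of
the disjoint families, so $G$ is invertible, and the process is determinantal
with kernel
\begin{equation}\label{eq:EM}
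-\mathbf 1_{s_1>s_2}P_{s_2,s_1}(x_2,x_1)
+\sum_{m=0}^nP_{0,s_1}(km,x_1)\,\psi_m^{s_2}(x_2),
\end{equation}
where
\[
\psi_m^s(y)=\sum_{j=0}^nP_{s,2N}(y,l_j)\,(G^{-1})_{jm}.
\]
(The cited statements concern finite state spaces. To apply them, confine the
paths to heights at most $L$ and let $L\to\infty$. All the total weights
involved increase to finite limits.)

\begin{proof}[Proof of Theorem \ref{th:finite}]
For $s\leq t\leq N$ we have $P_{s,t}(x,y)=[z^{y-x}]\,A_s(z)/A_t(z)$. Hence
\eqref{eq:lagrange} follows from \eqref{eq:EM} once we show that
$\psi_m^s=A_s(E)\ell_m$ on the nonnegative integers.

Let $V$ be the space of functions on the nonnegative integers of the form
$\beta^yq(y)$, where $q$ is a polynomial of degree at most $n$. By Lagrange
interpolation,
\begin{equation}\label{eq:interp}
g=\sum_{m=0}^ng(km)\,\ell_m\qquad\text{for every }g\in V.
\end{equation}
Counting the ways to descend in $N$ steps gives, for $y\geq l_j$,
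\[
P_{N,2N}(y,l_j)=\beta^{y-l_j}\,\frac{(y-l_j+1)\cdots(y-l_j+n)}{n!}.
\]
Since $l_j\leq n$, both sides vanish for $0\leq y<l_j$. Thus $\psi_m^N\in V$.
For $1\leq s\leq N$, summing over the jump at step $s$ gives
\[
\psi_m^{s-1}(y)=\sum_{d\geq0}\alpha_s^d\,\psi_m^s(y+d).
\]
This operation maps $V$ into itself and is undone by $1-\alpha_sE$. Therefore
$\psi_m^0\in V$ and $\psi_m^s=A_s(E)\psi_m^0$. Finally,
$\psi_m^0(kj)=(GG^{-1})_{jm}=\delta_{jm}$, so $\psi_m^0=\ell_m$ by
\eqref{eq:interp}. This proves \eqref{eq:lagrange}.

To obtain \eqref{eq:double}, fix $|z|=1$. Substitute $v=w^k$ and expand
$v^{y/k}$ and $1/(z^k-v)$ around $v=\beta^k$ to get
\[
\frac1{2\pi i}\oint\frac{(z^k-\beta^k)^N}{(w^k-\beta^k)^N}\,
\frac{kw^{y+k-1}\,dw}{z^k-w^k}
=\sum_{j=0}^n\binom{y/k}{j}\beta^{y-kj}(z^k-\beta^k)^j.
\]
As a function of $y$, the right-hand side belongs to $V$. At $y=km$ with
$0\leq m\leq n$ it equals $z^{km}$, by the binomial theorem. By
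\eqref{eq:interp} it is therefore $\sum_mz^{km}\ell_m(y)$. Applying $A_{s_2}(E)$
inserts the factor $A_{s_2}(w)$ into the integral. Now set $y=x_2$, divide by
$2\pi i\,z^{x_1+1}A_{s_1}(z)$, and integrate over $|z|=1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:limit}}

Apart from Stirling's formula, the only estimate in the proof is the following
one.

\begin{lemma}\label{lem:euler}
Suppose that $f$ is analytic in the half plane $\Re t>-\frac12$, with Taylor
series $\sum_pf_pt^p$ at the origin. Let $M=M(n)$ be integers with
$M/n\to\xi\in(0,1)$, and put $\delta=1/n+|M/n-\xi|$. Then, as $n\to\infty$,
\begin{equation}\label{eq:euler}
\binom nM^{-1}\sum_{p=0}^Mf_p\binom n{M-p}=f\Big(\frac\xi{1-\xi}\Big)+O(\delta).
\end{equation}
\end{lemma}

\begin{proof}
The map $q\mapsto q/(1-q)$ sends the unit disk onto the half plane, so
$f(q/(1-q))=\sum_jc_jq^j$ for $|q|<1$. Equivalently,
$f(t)=\sum_jc_jt^j(1+t)^{-j}$. The sum in \eqref{eq:euler} is
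$[t^M](1+t)^nf(t)$, and so the left-hand side equals
\[
\binom nM^{-1}\sum_{j=0}^Mc_j\binom{n-j}{M-j}
=\sum_{j\geq0}c_j\,\mu_0\mu_1\cdots\mu_{j-1},
\]
where $\mu_\nu=(M-\nu)/(n-\nu)$ for $\nu<M$ and $\mu_\nu=0$ for $\nu\geq M$.

Fix $\theta\in(\xi,1)$ and take $n$ so large that $M/n\leq\theta$. Since
$(M-\nu)/n\leq\mu_\nu\leq M/n$, we have $\mu_\nu\in[0,\theta]$ and
$|\mu_\nu-\xi|\leq j\delta$ for $\nu<j$. Replacing the factors by $\xi$ one at a
time gives
\[
|\mu_0\mu_1\cdots\mu_{j-1}-\xi^j|\leq j^2\theta^{j-1}\delta.
\]
This proves the lemma, because $\sum_j|c_j|j^2\theta^{j-1}<\infty$ and
$\sum_jc_j\xi^j=f(\xi/(1-\xi))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:limit}]
Write $x(N)=kM$. Adding the same multiple of $k$ to $x_1$ and $x_2$, and
subtracting it from $x(N)$, changes neither kernel in \eqref{eq:limit}. We may
therefore assume that $0\leq x_1<k$. Note that $M/n=\xi+O(\delta_N)$.

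After multiplication by $\lambda^{x_1-x_2}$, the first term of
\eqref{eq:lagrange} is exactly the first term of \eqref{eq:limitkernel}. With
$h_d=[z^d]\,1/A_{s_1}(z)$ and $m=M-p$, the second term of \eqref{eq:lagrange} is
$(A_{s_2}(E)Q)(x_2)$, where
\[
Q(y)=\sum_{p=0}^Mh_{x_1+kp}\,\ell_{M-p}(kM+y).
\]
This involves $Q(y)$ only for $x_2\leq y\leq x_2+s_2$. So we fix an integer $y$,
put $a=y/k$, and compute the limit of $Q(y)$.

We first bring $Q(y)$ into the form \eqref{eq:euler}. Let
$\sinc u=\sin(\pi u)/(\pi u)$. The reflection formula for the gamma function
gives
\[
\prod_{j=0}^n(b-j)=\frac{\Gamma(b+1)}{\Gamma(b-n)}
=\Gamma(b+1)\Gamma(n-b+1)\,\frac{\sin\pi(b-n)}{\pi}.
\]
Dividing by $(b-m)\prod_{j\neq m}(m-j)=(b-m)(-1)^{n-m}m!\,(n-m)!$, we find
\[
\ell_m(kb)=\beta^{k(b-m)}\,\frac{\Gamma(b+1)\Gamma(n-b+1)}{m!\,(n-m)!}\,\sinc(b-m)
\]
for $0\leq b\leq n$, the integer values of $b$ being included by continuity.
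For large $N$ we may take $b=M+a$, and then
\begin{equation}\label{eq:Q}
Q(y)=\beta^y\,R\,\binom nM^{-1}\sum_{p=0}^Mf_p\binom n{M-p},
\qquad f_p=h_{x_1+kp}\,\beta^{kp}\sinc(a+p).
\end{equation}
Here the $f_p$ do not depend on $N$, and
\begin{equation}\label{eq:R}
R=\frac{\Gamma(M+1+a)}{\Gamma(M+1)}\,\frac{\Gamma(n-M+1-a)}{\Gamma(n-M+1)}
=\rho^{a}+O(\delta_N),
\end{equation}
since $\Gamma(u+c)/\Gamma(u)=u^c(1+O(1/u))$ as $u\to\infty$ with $c$ fixed.

Next we identify $f(t)=\sum_pf_pt^p$. Let $H(u)=\sum_{p\geq0}h_{x_1+kp}u^p$.
Since $1/A_{s_1}(w)$ is a polynomial in $w$ divided by
$\prod_{r\leq s_1}(1-\alpha_r^kw^k)$, the function $H(u)$ is a polynomial in $u$
divided by $\prod_{r\leq s_1}(1-\alpha_r^ku)$. In particular, it is analytic for
$\Re u<1$. Direct integration gives
\[
\sinc(a+p)=\frac k{2\pi i}\int_{C_\varepsilon}z^{y+kp}\,\frac{dz}z,
\]
and summing over $p$ we obtain, for $|t|<1$,
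\begin{equation}\label{eq:f}
f(t)=\frac k{2\pi i}\int_{C_\varepsilon}H(t\beta^kz^k)\,z^y\,\frac{dz}z.
\end{equation}
We have $z^k\in[-1,0)$ on the radial parts of $C_\varepsilon$, and
$|z^k|=\varepsilon^k$ on the arc. Hence $\Re(t\beta^kz^k)<1$ on all of
$C_\varepsilon$ whenever $\Re t>-1$ and $|t|<\varepsilon^{-k}$, and
\eqref{eq:f} continues $f$ analytically to this convex region. As $\varepsilon$
is arbitrary, $f$ is analytic in the half plane $\Re t>-1$.

We can now apply Lemma \ref{lem:euler}. Choose $\varepsilon$ with
$\rho<\varepsilon^{-k}$, which also ensures that $\varepsilon\gamma_r<1$. By
\eqref{eq:Q}, \eqref{eq:R} and \eqref{eq:f},
\[
Q(y)=\lambda^yf(\rho)+O(\delta_N)
=\frac1{2\pi i}\int_{C_\varepsilon}kH(\lambda^kz^k)\,(\lambda z)^y\,\frac{dz}z
+O(\delta_N).
\]
Applying $A_{s_2}(E)$ multiplies the integrand by $A_{s_2}(\lambda z)$.
Moreover, averaging the series of $1/A_{s_1}$ over the $k$-th roots of unity
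gives
\[
kH(w^k)=w^{-x_1}\sum_{j=0}^{k-1}\frac{\omega^{-jx_1}}{A_{s_1}(\omega^jw)}.
\]
Using this with $w=\lambda z$, we arrive at
\[
\lambda^{x_1-x_2}\big(A_{s_2}(E)Q\big)(x_2)
=\sum_{j=0}^{k-1}\frac{\omega^{-jx_1}}{2\pi i}\int_{C_\varepsilon}
\frac{A_{s_2}(\lambda z)}{A_{s_1}(\omega^j\lambda z)}\,
\frac{dz}{z^{x_1-x_2+1}}+O(\delta_N).
\]
Since $A_s(\lambda z)=\prod_{r\leq s}(1-\gamma_rz)$, the sum on the right is the
second term of \eqref{eq:limitkernel}. This proves \eqref{eq:limit}.
\end{proof}

\end{document}
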